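\documentclass{amsart}

\usepackage{enumerate,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{mdef}{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\LRN}{\mathsf{LRN}}
\newcommand{\LRCN}{\mathsf{LRCN}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\BM}{\mathbf{BM}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\CLV}{\mathbf{CLV}}

\title{Paths, Balanced Valuations, and Lericone Relevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Standefer, Logan, and Ferguson proved that the logic $\BM$ is \emph{lericone relevant}: in each of its provable conditionals, some atom is reached by the same path of negations and conditionals in the antecedent as in the consequent. The same is true of $\BB$ once double negations are cancelled. We give a short, self-contained proof of both facts that uses two truth values and no substitutions. The same argument shows that these logics are closed under the corresponding non-uniform substitutions, and it identifies the largest fragments of classical logic that are so closed.
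\end{abstract}

\maketitle

\section{Introduction}

To say that a logic has variable sharing is to say that it proves no conditional whose two sides are built from disjoint sets of atoms. The matrix argument of \citet{belnap1960} secures this for $\mathbf{R}$ and its sublogics. In weaker logics one can also say where the shared atom sits. \citet{brady1984} finds it under equally many conditionals on each side, and \citet{logan2021} matches its depth and its sign together. \citet{fl2023}, who take negations and conditionals to alter the topic of what they embed, match the configuration of these connectives around it.

\citet{slf2024} go further by recording the side of each conditional on which the atom lies. They call the resulting records \emph{lericone sequences}, and their main results are the following.\footnote{In the numbering of the arXiv version, to which we refer throughout, Relevance is Corollaries 3 and 4, Invariance is Theorems 1 and 2, and Maximality is Theorems 3, 4, 6, and 7 with Corollaries 5 and 7.}

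\vspace{.2cm}

\noindent\emph{Relevance:} If $\BM$ proves $A\to B$, then $A$ and $B$ share an atom with the same lericone sequence.

\vspace{.2cm}

\noindent\emph{Invariance:} $\BM$ is closed under substitutions that may vary with the lericone sequence.

\vspace{.2cm}

\noindent\emph{Maximality:} The largest fragment of classical logic closed under these substitutions is a semantically defined logic $\CLV$, which shares variables in the same way.

\vspace{.2cm}

\noindent Each result has a \emph{faithful} version, in which double negations are cancelled and $\BB$ replaces $\BM$.

The known proof of Relevance follows a plan due to \citet{logan2022}. One proves Invariance, applies an injective substitution that codes positions into atoms, invokes an ordinary variable sharing theorem, and decodes. The ordinary theorem is either Belnap's or one proved separately for $\CLV$. The extensions by \citet{lw2024} and \citet{fl2026} keep to this plan, and we know of no other proof. Much of the bookkeeping arises because an outermost conditional is governed by a special clause. The positions inside $A$ therefore change when $A$ becomes an antecedent, and modus ponens calls for a transformation of substitutions.

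We will use one clause for all conditionals, and express the special role of the outermost one by a condition on valuations that we call \emph{balance}. Modus ponens is then immediate, and the axioms and rules can be checked directly against two truth values. A countermodel comes from splicing a valuation that makes every formula true with one that makes every formula false. This proves Relevance, for both logics at once, without Invariance, coding, or any earlier variable sharing theorem. Invariance is the same soundness lemma with formulas in place of truth values. Maximality needs only the substitution of tautologies and contradictions, where the original proof uses injective substitutions and their inverses, adapting \citet{llw2024}.

Several ingredients are borrowed. Valuations that vary with position go back to \citet{brady1984}, who indexes many-valued ones by depth.\footnote{\citet{rm2014} generalize his construction.} Standefer, Logan, and Ferguson already use position-dependent truth values, shifts of position, and polarity. Our check of the axioms and rules has the same cases as their proof of Invariance, and our splicing simplifies their countermodel for $\CLV$. Balanced valuations play the part of the normal worlds of Routley--Meyer semantics, and Lemma~\ref{entail} is the counterpart of the semantic entailment lemma there.\footnote{See \citet{rlr1982}.}

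The paper runs as follows. Section~\ref{setup} recalls the two logics. Section~\ref{paths} contains the whole proof of Relevance. Section~\ref{subs} derives Invariance and Maximality, and then discusses a point about the definition of faithfulness. Section~\ref{concl} closes with an application to signed depth.

\section{Setup}\label{setup}

Let $\LL$ be the set of formulas built from a denumerable set $\At$ of atoms with $\land$, $\lor$, $\to$, and $\neg$. A logic will be a set of formulas, and $\CL$ is the set of classical tautologies. The logic $\BM$ is generated by the following axioms and rules.\footnote{For $\BM$ see \citet{ps1992}, and for $\BB$ see \citet{rlr1982}. We keep the axiomatizations and labels of \citet{slf2024}.}
\begin{enumerate}[({A}1)]
    \item $A\to A$
    \item $(A\land B)\to A$ and $(A\land B)\to B$
    \item $A\to(A\lor B)$ and $B\to(A\lor B)$
    \item $(A\land(B\lor C))\to((A\land B)\lor(A\land C))$
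    \item $((A\to B)\land(A\to C))\to(A\to(B\land C))$
    \item $((A\to C)\land(B\to C))\to((A\lor B)\to C)$
    \item $\neg(A\land B)\to(\neg A\lor\neg B)$
    \item $(\neg A\land\neg B)\to\neg(A\lor B)$
\end{enumerate}
\begin{enumerate}[({R}1)]
    \item $A,\ B\Rightarrow A\land B$
    \item $A,\ A\to B\Rightarrow B$
    \item $A\to B\Rightarrow\neg B\to\neg A$
    \item $A\to B,\ C\to D\Rightarrow(B\to C)\to(A\to D)$
\end{enumerate}
To generate $\BB$, add
\begin{itemize}
    \item[(A9)] $\neg\neg A\to A$
    \item[(R5)] $A\to\neg B\Rightarrow B\to\neg A$.
\end{itemize}

\section{Paths}\label{paths}

Let $\LRN$ be the set of finite words in the letters $l$, $r$, and $n$, with empty word $\varepsilon$. We treat two cases together.
\begin{itemize}
    \item In the \emph{free case}, $\mathbf{L}$ is $\BM$ and $W$ is $\LRN$ under concatenation.
    \item In the \emph{faithful case}, $\mathbf{L}$ is $\BB$ and $W$ is $\LRN$ modulo the equation $nn=\varepsilon$. We identify each element of $W$ with its unique representative that does not contain $nn$.
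\end{itemize}

\begin{mdef}[Paths]
Given an occurrence of a subformula in $A$, climb from it to the root of the parse tree. Write, from left to right, $n$ on reaching a negation, $l$ on reaching a conditional from its antecedent, and $r$ on reaching a conditional from its consequent. Write nothing at $\land$ or $\lor$. The resulting element of $W$ is the \emph{path} of the occurrence. We let $\Occ(A)$ be the set of pairs $(w,p)$ such that the atom $p$ has an occurrence in $A$ with path $w$.
\end{mdef}

\begin{ex}
In the free case, $\Occ(\neg p\to\neg\neg q)=\{(nl,p),(nnr,q)\}$. In the faithful case, the second pair becomes $(r,q)$.
\end{ex}

\begin{mdef}
A logic is \emph{lericone relevant} if, in the free case, $\Occ(A)\cap\Occ(B)\neq\emptyset$ for each of its members $A\to B$. It is \emph{faithfully lericone relevant} if this is so in the faithful case.
\end{mdef}

These are the properties of \citet{slf2024}, since an occurrence whose uncancelled path in $A$ or in $B$ is $w$ has, in their notation, the lericone sequence $wc$ in $A\to B$.

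\subsection{$\BM$ and $\BB$ are Sound for Balanced Valuations}

Fix a set $V$ of values and a set $\Delta\subseteq V$ of designated values in one of two ways:
\begin{itemize}
    \item $V=\{0,1\}$ with the classical truth tables, and $\Delta=\{1\}$;
    \item $V=\LL$ with the connectives as operations, and $\Delta=\mathbf{L}$.
\end{itemize}
Either way, when schematic letters range over $V$, the axioms of $\mathbf{L}$ take values in $\Delta$ and its rules preserve membership in $\Delta$. Only the first choice is needed for Relevance.

\begin{mdef}[Valuations]
A \emph{valuation} is a function $s:W\times\At\to V$. To obtain the value $s[A]$, replace each occurrence in $A$ of an atom $p$ by $s(w,p)$, where $w$ is its path, and evaluate in $V$. For $u\in W$, the \emph{shift} $s_u$ is the valuation $s_u(w,p)=s(wu,p)$.
\end{mdef}

Thus $s[A]$ depends only on the values of $s$ on $\Occ(A)$. Directly from the definitions, $(s_u)_v=s_{vu}$ and $s[p]=s(\varepsilon,p)$, the map $s[\cdot]$ commutes with $\land$ and $\lor$, and
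\begin{equation}\label{clauses}
    s[\neg A]=\neg s_n[A],\qquad s[A\to B]=s_l[A]\to s_r[B].
\end{equation}

\begin{mdef}[Balance]
A valuation $s$ is \emph{balanced} if $s_l=s_r$. A formula $A$ \emph{holds} in $V$ if $s[A]\in\Delta$ for every balanced $s$.
\end{mdef}

\begin{lemma}\label{entail}
$A\to B$ holds iff $s[A]\to s[B]\in\Delta$ for every valuation $s$, balanced or not.
\end{lemma}
\begin{proof}
If $b$ is balanced, then $b[A\to B]=b_l[A]\to b_l[B]$. Moreover, every valuation $s$ is $b_l$ for some balanced $b$: put $b(wl,p)=b(wr,p)=s(w,p)$, and define $b$ arbitrarily at words that end in neither $l$ nor $r$.
\end{proof}

\begin{lemma}\label{sound}
Every theorem of $\mathbf{L}$ holds.
\end{lemma}
\begin{proof}
We show that the axioms hold and that the rules preserve holding, using Lemma~\ref{entail} to test conditionals.

In each axiom scheme, all occurrences of a given schematic letter have the same path, measured within the antecedent or the consequent. This path is $\varepsilon$ in A1--A4, $l$ or $r$ in A5 and A6, $n$ in A7 and A8, and $nn=\varepsilon$ in A9. So if $E\to F$ is an axiom, then $s[E]\to s[F]$ is the same scheme with $s_w[C]$ in place of each letter $C$ of path $w$. It therefore lies in $\Delta$.

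R1 is immediate. For R2, suppose that $A$ and $A\to B$ hold, and let $s$ be balanced. Then $s[A]$ and $s[A]\to s[B]$ lie in $\Delta$, and hence so does $s[B]$.

For the other rules, let $s$ be any valuation. In each row below, Lemma~\ref{entail}, applied to the premises at shifts of $s$, puts the values on the left in $\Delta$. The rule itself then puts the value on the right in $\Delta$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{R3} & s_n[A]\to s_n[B] & \neg s_n[B]\to\neg s_n[A]\\[2pt]
\text{R4} & s_l[A]\to s_l[B],\ \ s_r[C]\to s_r[D] & (s_l[B]\to s_r[C])\to(s_l[A]\to s_r[D])\\[2pt]
\text{R5} & s_n[A]\to\neg s_{nn}[B] & s_{nn}[B]\to\neg s_n[A]
\end{array}
\]
R5 arises only in the faithful case, where $s_{nn}=s$. So by \eqref{clauses}, each value on the right is $s[E]\to s[F]$, where $E\to F$ is the conclusion of the rule.
\end{proof}

\subsection{$\BM$ is Lericone Relevant, and $\BB$ is Faithfully So}

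\begin{lemma}\label{splice}
If $A\to B$ holds in $\{0,1\}$, then $\Occ(A)\cap\Occ(B)\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $e(w,p)$ be $1$ if the total number of $l$'s and $n$'s in $w$ is even, and $0$ otherwise. Let $o=1-e$. Cancelling $nn$ does not affect this parity, so in both cases shifting by $l$ or $n$ exchanges $e$ and $o$, while shifting by $r$ fixes them. It follows by induction that $e[C]=1$ and $o[C]=0$ for every formula $C$. Indeed, atoms, conjunctions, and disjunctions are immediate, and \eqref{clauses} gives
\begin{align*}
    e[\neg C]&=\neg o[C]=1, & e[C\to D]&=o[C]\to e[D]=1,\\
    o[\neg C]&=\neg e[C]=0, & o[C\to D]&=e[C]\to o[D]=0.
\end{align*}
Let $s$ agree with $e$ on $\Occ(A)$ and with $o$ elsewhere. If $\Occ(A)$ and $\Occ(B)$ are disjoint, then $s[A]=e[A]=1$ and $s[B]=o[B]=0$. By Lemma~\ref{entail}, $A\to B$ then fails to hold.
\end{proof}

\begin{theorem}[Relevance]\label{relevance}
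$\BM$ is lericone relevant, and $\BB$ is faithfully lericone relevant.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{sound}, for $V=\{0,1\}$, with Lemma~\ref{splice}.
\end{proof}

\begin{ex}
Let $A$ be $p\to q$ and $B$ be $\neg q\to\neg p$. Then $\Occ(A)=\{(l,p),(r,q)\}$ and $\Occ(B)=\{(nl,q),(nr,p)\}$. The spliced valuation evaluates $A$ as $0\to 1$ and $B$ as $\neg 0\to\neg 1$. So $\BB$ does not prove contraposition.
\end{ex}

\section{Lericone Substitutions and Classical Logic}\label{subs}

Invariance and Maximality are stated in terms of the special clause for outermost conditionals. We recall the definitions of \citet{slf2024} and check that this clause has the same effect as balance.

\begin{mdef}[Lericone maps]\label{maps}
Let $\LRCN=\LRN\cup\{wc:w\in\LRN\}$. A \emph{lericone map} is a function $\sigma:\LRCN\times\At\to V$. It is extended to formulas by letting each $\sigma(\overline{x},\cdot)$ commute with $\land$ and $\lor$, and setting
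\begin{align*}
    \sigma(\overline{x},\neg A)&=\neg\sigma(n\overline{x},A),\\
    \sigma(\varepsilon,A\to B)&=\sigma(c,A)\to\sigma(c,B),\\
    \sigma(\overline{x},A\to B)&=\sigma(l\overline{x},A)\to\sigma(r\overline{x},B)\quad\text{for }\overline{x}\neq\varepsilon.
\end{align*}
It is a \emph{lericone substitution} if $V=\LL$, and an \emph{assignment} if $V=\{0,1\}$.\footnote{For assignments, the arXiv version prints the special clause for every $c$-free $\overline{x}$, which would produce indices such as $cn$ that are not in $\LRCN$. Its proofs and tableaux use the clause only at $\varepsilon$, as do \citet{fl2026}, and we follow them.}
\end{mdef}

\begin{mdef}\label{faithful}
Write $\overline{x}\sim\overline{y}$ if these members of $\LRCN$ differ by insertions and deletions of $nn$. A lericone map is \emph{faithful} if $\overline{x}\sim\overline{y}$ implies $\sigma(\overline{x},A)=\sigma(\overline{y},A)$ for every formula $A$.
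\end{mdef}

\begin{lemma}\label{dictionary}
Let $\sigma$ range over all lericone maps in the free case, and over the faithful ones in the faithful case. Then the functions $A\mapsto\sigma(\varepsilon,A)$ are exactly the functions $A\mapsto s[A]$ with $s$ balanced.
\end{lemma}
\begin{proof}
For $w\in W$, let $t(w)$ be $w$ with its last letter changed to $c$ if that letter is $l$ or $r$, and $w$ itself otherwise. Given $\sigma$, the valuation $s(w,p)=\sigma(t(w),p)$ is balanced. Unwind the clauses for $\sigma(\varepsilon,A)$, and in the faithful case delete $nn$ from the index whenever it appears, as faithfulness permits. Each step changes the index just as it changes the path, except that an $l$ or $r$ prefixed to the empty word is written as $c$. So an occurrence with path $w$ is reached with index $t(w)$, and $\sigma(\varepsilon,A)=s[A]$.

Conversely, let $s$ be balanced. Let $h(\overline{x})$ be the element of $W$ obtained from $\overline{x}$ by changing its $c$, if any, to $l$, and put $\sigma(\overline{x},A)=s_{h(\overline{x})}[A]$. By \eqref{clauses}, this obeys the clauses of Definition~\ref{maps}, with $s_l=s_r$ supplying the special one. So $\sigma$ is a lericone map with $\sigma(\varepsilon,A)=s[A]$. In the faithful case, $\overline{x}\sim\overline{y}$ implies $h(\overline{x})=h(\overline{y})$, so $\sigma$ is faithful.
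\end{proof}

\subsection{$\BM$ and $\BB$ are Closed Under Their Substitutions}

A logic is \emph{closed} under a substitution $\sigma$ if it contains $\sigma(\varepsilon,A)$ whenever it contains $A$.

\begin{theorem}[Invariance]\label{invariance}
$\BM$ is closed under all lericone substitutions, and $\BB$ is closed under all faithful ones.
\end{theorem}
\begin{proof}
By Lemma~\ref{dictionary}, this is Lemma~\ref{sound} for $V=\LL$.
\end{proof}

\subsection{$\CLV$ is the Largest Invariant Fragment of Classical Logic}

\begin{mdef}
$\CLV$ is the set of formulas $A$ such that $f(\varepsilon,A)=1$ for every assignment $f$. The set $\CLV^{\sim}$ is defined likewise with faithful assignments.
\end{mdef}

\begin{theorem}[Maximality]\label{maximality}
A formula $A$ is in $\CLV$ iff $\sigma(\varepsilon,A)\in\CL$ for every lericone substitution $\sigma$. Moreover, $\CLV$ is the largest subset of $\CL$ closed under these substitutions, and it is lericone relevant. The same is true of $\CLV^{\sim}$, with faithful substitutions and faithful lericone relevance.
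\end{theorem}
\begin{proof}
Let $X$ be $\CLV$ in the free case and $\CLV^{\sim}$ in the faithful case. By Lemma~\ref{dictionary}, $X$ is the set of formulas that hold in $\{0,1\}$, and the substitution instances of $A$ are the formulas $s[A]$ with $s$ balanced and $\LL$-valued. Lemma~\ref{splice} gives the relevance claim. Also $X\subseteq\CL$, since a valuation that ignores paths is balanced. It remains to show that $X$ is closed, and that each formula outside $X$ has an instance outside $\CL$.

Let $A\in X$, and let $s$ and $f$ be balanced valuations into $\LL$ and $\{0,1\}$, respectively. In the computation of $f[s[A]]$, a copy of $s(w,p)$ inserted at path $w$ receives the value $g(w,p)=f_w[s(w,p)]$. Hence $f[s[A]]=g[A]$. Since $f_{wl}=f_{wr}$ and $s(wl,p)=s(wr,p)$, the valuation $g$ is balanced, and so $g[A]=1$. Thus $s[A]\in X$.

Now let $A\notin X$, and choose a balanced $f$ with $f[A]=0$. Fix an atom $q$, and let $s(w,p)$ be $q\lor\neg q$ if $f(w,p)=1$ and $q\land\neg q$ otherwise. Then $s$ is balanced, and the classical truth value of $s[A]$ is always $f[A]=0$. Thus $s[A]\notin\CL$.
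\end{proof}

\subsection{Reflections on Faithfulness}

Definition~\ref{faithful} is the one that \citet{slf2024} give for substitutions. For assignments they impose the condition on atoms and state that it extends to all formulas. Call the condition on atoms \emph{atomic faithfulness}. It is in fact weaker, because $\varepsilon\sim nn$ although different clauses for the conditional apply at these two indices.

To see this, let $f(\overline{x},p)=0$ exactly when $\overline{x}\sim r$. Then $f$ is atomically faithful, but $f(\varepsilon,p\to p)=1$ and $f(nn,p\to p)=0$. In particular $f$ falsifies $\neg\neg(p\to p)$, which $\BB$ proves by A1, R5, and R2. Similarly, the atomically faithful substitution that puts $q$ for $p$ at just these indices turns that theorem into $\neg\neg(p\to q)$. So atomic faithfulness suffices neither for the closure of $\BB$ nor for the intended inclusion $\BB\subseteq\CLV^{\sim}$.\footnote{The statement of the closure of $\BB$ in \citet{fl2026} uses the atomic condition, and needs the stronger one for the same reason.} This is why we have used the condition on all formulas for both kinds of map.

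The variable sharing result and the semantic characterization survive on the atomic reading. A formula true under all atomically faithful assignments is in $\CLV^{\sim}$, so these formulas form a faithfully lericone relevant logic. They are also exactly the formulas all of whose atomically faithful substitution instances are tautologies. For composing such a substitution with a classical valuation gives an atomically faithful assignment, and every such assignment arises in this way, using $q\lor\neg q$ and $q\land\neg q$ as above.

\section{Conclusion}\label{concl}

Lericone relevance rests on two facts: the antecedent of a provable conditional classically implies its consequent even when truth values vary freely with paths, and parity alone can make every formula true or every formula false.

The second fact uses very little of a path, and this bears on a question of \citet{slf2024}. They ask whether closure under substitutions that vary only with signed depth already forces a fragment of classical logic to share variables. It does, if depth and sign are measured within the antecedent and within the consequent. Take the signed depth of $w$ to be its number of $l$'s and $r$'s together with the parity used in Lemma~\ref{splice}. Suppose that no atom has the same signed depth in $A$ as in $B$. Let $s(w,p)$ be $e(w,p)$ if $p$ occurs in $A$ with the signed depth of $w$, and $o(w,p)$ otherwise. Then $s$ depends only on atoms and signed depths, while $s[A]=1$ and $s[B]=0$. Putting $q\lor\neg q$ for $1$ and $q\land\neg q$ for $0$ gives a signed depth instance of $A\to B$ that is not a tautology.

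We have not addressed their problem of axiomatizing $\CLV$ and $\CLV^{\sim}$. The proof of Lemma~\ref{sound} does show that the first is closed under R1--R4 and the second under R1--R5, so these rules are available for the purpose.

\end{document}
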